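\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Magnitude homology and subdivisions]{Magnitude homology and subdivisions of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneta and Yoshinaga showed that, in gradings below the lengths of all
$4$-cuts, the magnitude chain complex of a metric space is a direct sum of
shifted tensor products of order complexes of interval posets.

We give a shorter proof. It rests on one lemma: the corners of a frame remain
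singular when the frame is subdivided. This lemma, which takes two
applications of the definition of a $4$-cut, gives the direct sum and the
tensor product at the same time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Magnitude is a numerical invariant of metric spaces due to Leinster
\cite{Lei}. It is categorified by the magnitude homology groups
$H_n^{\Sigma,\ell}(X)$, which were constructed for graphs by Hepworth and
Willerton \cite{HW} and for all metric spaces by Leinster and Shulman
\cite{LS}.

A basic tool for computing these groups is the main theorem of Kaneta and
Yoshinaga \cite[Theorems 3.12 and 4.4]{KY}. Let $m_X$ be the infimum of the
lengths of the $4$-cuts of $X$ (see \S\ref{sec:def} for the terminology).
The theorem says that for $0<\ell<m_X$ the magnitude chain complex is
\begin{equation}
\label{eq:main}
B^\ell_\bullet(X)\simeq
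\bigoplus_{(a_0,\dots,a_m)}
\bigl(C_\bullet(I(a_0,a_1))\otimes\cdots\otimes
C_\bullet(I(a_{m-1},a_m))\bigr)_{\bullet-2m},
\end{equation}
where the sum is over the frames of length $\ell$, and $C_\bullet(I(a,b))$ is
the reduced chain complex of the poset of points between $a$ and $b$.

The existing proof goes from left to right in (\ref{eq:main}), by extracting
the singular points of a chain. An inductive local-to-global lemma shows that
this extraction preserves length \cite[Lemma 2.4, Proposition 3.5]{KY}. A
study of geodesically simple chains shows that it is compatible with the
boundary map \cite[Propositions 3.6 and 3.7]{KY}. It then remains to see that
each summand maps \emph{onto} its tensor product. Koizumi and Liu
\cite[\S2.3]{KL} pointed out that this step also needs the bound on $\ell$,
and proved it, in the setting of graphs, by another use of the
local-to-global lemma.

The aim of this note is to show that the last step can be proved directly and
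makes the others unnecessary. We go from right to left, in three steps.
\begin{itemize}
\item[1.] The basis elements on the right of (\ref{eq:main}) are the ways of
\emph{subdividing} a frame. (\S\ref{subsec:subdiv})
\item[2.] The singular points of a subdivision are exactly the points of the
frame. (\S\ref{subsec:corner})
\item[3.] Every chain subdivides some frame, as one sees by deleting smooth
points for as long as possible. By step 2 it does so in only one way, and
the boundary maps agree. (\S\ref{subsec:main})
\end{itemize}
The hypothesis on $4$-cuts is used only in step 2, and only on five points at
a time. The local-to-global lemma, geodesically simple chains and the separate
proof that the boundary preserves frames all drop out of the proof of
(\ref{eq:main}).

For completeness we add two things. First, in \S\ref{subsec:all}, we prove the
parts of \cite[Theorems 3.12 and 4.4]{KY} that hold in every grading. Second,
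in \S\ref{sec:comp}, we recover the computation for geodetic spaces, and treat
the circle in the borderline grading $\ell=m_X$.

Frames, interval posets and the correspondence of bases in (\ref{eq:main})
come from \cite{KY}. For spaces without $4$-cuts, Jubin
\cite[Proposition 5.6]{Jub} found the direct sum decomposition independently.
He also noted that in such spaces inserting one point keeps its neighbours
singular \cite[proof of Proposition 5.5]{Jub}. That observation and the
surjectivity argument of \cite{KL}, which contains the statement of step 2 for
graphs, are the closest antecedents of our proof. Extensions of the theorem in
other directions include a spectral sequence \cite{Gom}, a version for
homotopy types \cite[\S4.6]{TY}, and a basis in all gradings for geodetic
spaces \cite{AW}. No result of these papers is assumed below.

\section{Magnitude homology and interval posets}
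\label{sec:def}

\subsection{Chains in a metric space}

Fix a metric space $(X,d)$. We write $x\prec y\prec z$ when $x\neq y\neq z$
and $d(x,y)+d(y,z)=d(x,z)$. A sequence $\bm{x}=(x_0,\dots,x_n)$ in $X$ has
\emph{degree} $n$ and \emph{length} $|\bm{x}|=\sum_{p=1}^n d(x_{p-1},x_p)$.
Deleting points never increases the length. The sequence is a \emph{proper
chain} if consecutive points are distinct. A point of a chain is always
understood together with its position.

\begin{definition}
A point $x_p$ of a proper chain $\bm{x}=(x_0,\dots,x_n)$ is \emph{smooth} if
$0<p<n$ and $x_{p-1}\prec x_p\prec x_{p+1}$, and \emph{singular} otherwise.
The subsequence of singular points is written $\varphi(\bm{x})$. A
\emph{frame} is a proper chain of positive degree with no smooth point.
\end{definition}

Thus an interior point is smooth exactly when its deletion preserves the
length, and in that case the shorter chain is again proper.

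\begin{definition}
A \emph{$4$-cut} is a chain $(w,x,y,z)$ with $w\prec x\prec y$ and
$x\prec y\prec z$ whose length exceeds $d(w,z)$. The infimum of the lengths of
the $4$-cuts is $m_X$, with the convention $\inf\emptyset=\infty$.
\end{definition}

\subsection{The magnitude chain complex}

Let $B_n^\ell(X)$ be the free abelian group on the proper chains of degree $n$
and length $\ell$, with boundary map
\begin{equation}
\label{eq:bdry}
\partial\langle x_0,\dots,x_n\rangle=
\sum_{x_p\text{ smooth}}(-1)^p
\langle x_0,\dots,\widehat{x_p},\dots,x_n\rangle .
\end{equation}
Its homology is the \emph{magnitude homology} $H_n^{\Sigma,\ell}(X)$. For a
proper chain $F$ of length $\ell>0$, let $B_\bullet^F(X)$ be the span of the
proper chains $\bm{x}$ with $|\bm{x}|=\ell$ and $\varphi(\bm{x})=F$.

\subsection{Interval posets and order complexes}

A \emph{$k$-simplex} of a poset $P$ is a sequence $\sigma=(y_0<\dots<y_k)$ in
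$P$. We include the empty simplex, for which $k=-1$. The simplices form a
basis of the reduced chain complex $C_\bullet(P)$ of the order complex of $P$,
whose boundary map deletes $y_j$ with the sign $(-1)^j$.

Let $a\neq b$ be points of $X$ and put $t(x)=d(a,x)$. The triangle inequality
gives
\begin{equation}
\label{eq:t}
d(x,y)\geq t(y)-t(x).
\end{equation}
The \emph{interval poset} $I(a,b)$ is the set $\{x\mid a\prec x\prec b\}$,
where $x\leq y$ means that equality holds in (\ref{eq:t}). This relation is
clearly reflexive and antisymmetric. It is transitive because $x\leq y\leq z$
gives $d(x,z)\leq d(x,y)+d(y,z)=t(z)-t(x)$.

\begin{lemma}
\label{lem:interval}
The proper chains from $a$ to $b$ of length $d(a,b)$ are exactly the sequences
$(a,\sigma,b)$ with $\sigma$ a simplex of $I(a,b)$.
\end{lemma}

\begin{proof}
Summing (\ref{eq:t}) along a chain from $a$ to $b$, we see that its length is
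$d(a,b)$ if and only if (\ref{eq:t}) is an equality at every step. For
$(a,\sigma,b)$ this holds by definition. Conversely, if it holds for a proper
chain, then $t$ increases strictly along the chain, so each interior point $y$
differs from $a$ and $b$. Also $|(a,y,b)|\leq d(a,b)$, so $y\in I(a,b)$. The
equalities now say that the interior points form a simplex.
\end{proof}

\section{Subdivisions of frames}

\subsection{Subdivisions}
\label{subsec:subdiv}

\begin{definition}
Let $F=(a_0,\dots,a_m)$ be a proper chain, and let
$\bm{\sigma}=(\sigma_1,\dots,\sigma_m)$, where $\sigma_i$ is a simplex of
$I(a_{i-1},a_i)$. The proper chain
\[
F[\bm{\sigma}]:=(a_0,\sigma_1,a_1,\sigma_2,\dots,\sigma_m,a_m)
\]
is called a \emph{subdivision} of $F$. The $a_i$ are its \emph{corners}, and
the remaining points are its \emph{inserted points}.
\end{definition}

\begin{lemma}
\label{lem:subdiv}
\begin{itemize}
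\item[(1)] A subdivision of $F$ has length $|F|$, and its inserted points are
smooth.
\item[(2)] Let $F$ be a subsequence of a proper chain $\bm{x}$ that contains
both end points and has $|F|=|\bm{x}|$. Then $F$ is proper, and $\bm{x}$ is a
subdivision of $F$ with this subsequence as its corners.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The length is given by Lemma \ref{lem:interval}. Deleting an inserted
point gives another subdivision of $F$, so it preserves the length.

(2) The piece of $\bm{x}$ between consecutive points $a_{i-1},a_i$ of $F$ has
length at least $d(a_{i-1},a_i)$. Since $|\bm{x}|=|F|$, equality holds for
every piece. Hence $a_{i-1}\neq a_i$, and Lemma \ref{lem:interval} applies.
\end{proof}

\subsection{Corners remain singular}
\label{subsec:corner}

\begin{lemma}
\label{lem:corner}
Let $F$ be a frame, and assume that $X$ has no $4$-cut of length at most
$|F|$. Then the singular points of any subdivision of $F$ are exactly its
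corners.
\end{lemma}

\begin{proof}
Inserted points are smooth and end points are singular. So let $a,b,c$ be
consecutive corners, let $u$ and $v$ be the points just before and just after
$b$, and suppose that $u\prec b\prec v$. We have $u=a$ or $a\prec u\prec b$,
and likewise $v=c$ or $b\prec v\prec c$.

The sequences $(a,u,b,v)$ and $(a,b,v,c)$ have length at most
$d(a,b)+d(b,c)\leq|F|$, so neither is a $4$-cut. The first gives
\[
d(a,v)=|(a,u,b,v)|=d(a,b)+d(b,v),
\]
that is, $a\prec b\prec v$. (If $u=a$, this is what we supposed.) The second
then gives
\[
d(a,c)=|(a,b,v,c)|=d(a,b)+d(b,c).
\]
(If $v=c$, this is the previous equation.) So $b$ is a smooth point of the
frame $F$, a contradiction.
\end{proof}

\section{The decomposition theorem}

\subsection{Gradings below the $4$-cuts}
\label{subsec:main}

For a frame $F=(a_0,\dots,a_m)$, put
\[
T^F_\bullet:=\bigl(C_\bullet(I(a_0,a_1))\otimes\cdots\otimes
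C_\bullet(I(a_{m-1},a_m))\bigr)_{\bullet-2m}.
\]
This complex has the basis $\sigma_1\otimes\cdots\otimes\sigma_m$, where
$\sigma_i$ is a $k_i$-simplex of $I(a_{i-1},a_i)$. Such an element has degree
$n=\sum_i(k_i+2)$, which is also the degree of $F[\bm{\sigma}]$. The boundary
map deletes the $j$-th point of $\sigma_i$, for $0\leq j\leq k_i$, with the
usual sign $(-1)^{k_1+\dots+k_{i-1}+j}$. Define
\[
\Phi(\sigma_1\otimes\cdots\otimes\sigma_m):=
(-1)^n\langle F[\bm{\sigma}]\rangle\in B_n^{|F|}(X).
\]

\begin{theorem}[Kaneta--Yoshinaga]
\label{thm:main}
Let $\ell>0$, and assume that $X$ has no $4$-cut of length at most $\ell$, as
is the case when $\ell<m_X$. Then
\[
\Phi:\bigoplus_{F}T^F_\bullet\longrightarrow B^\ell_\bullet(X),
\]
where $F$ runs over the frames of length $\ell$, is an isomorphism of chain
complexes, and it carries $T^F_\bullet$ onto $B^F_\bullet(X)$. In particular,
\[
H_n^{\Sigma,\ell}(X)\simeq\bigoplus_F H_n(B^F_\bullet(X))
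\simeq\bigoplus_F H_n(T^F_\bullet).
\]
\end{theorem}

\begin{proof}
\emph{Surjectivity.} Given a proper chain $\bm{x}$ of length $\ell$, keep
deleting a smooth point of the current chain until there is none. What is left
is a frame $F$ of length $\ell$, and $\bm{x}$ is a subdivision of $F$ by Lemma
\ref{lem:subdiv} (2).

\emph{Injectivity.} By Lemma \ref{lem:corner}, cutting $F[\bm{\sigma}]$ at its
singular points recovers $F$ and $\bm{\sigma}$. So $\Phi$ is a bijection of
bases up to sign, and the basis of $T^F_\bullet$ corresponds to the chains
with $\varphi(\bm{x})=F$.

\emph{Boundary maps.} By Lemma \ref{lem:corner} again, the boundary map
(\ref{eq:bdry}) deletes exactly the inserted points of $F[\bm{\sigma}]$, as
does that of $T^F_\bullet$. The $j$-th point of $\sigma_i$ has position
$p=\sum_{h<i}(k_h+2)+j+1$. It is therefore deleted with the sign $(-1)^p$ in
$B^\ell_\bullet(X)$ and with the sign $(-1)^{p-1}$ in $T^F_\bullet$. The
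factor $(-1)^n$ in $\Phi$ makes up the difference.
\end{proof}

\begin{remark}
The bijection fails as soon as $\ell$ is the length of a $4$-cut $(w,x,y,z)$,
since this chain subdivides the two frames $(w,x,z)$ and $(w,y,z)$.
\end{remark}

\begin{remark}
In \cite[Theorem 4.4]{KY} the isomorphism $B^F_\bullet(X)\simeq T^F_\bullet$
is printed with no bound on $|F|$. In that generality it is false, by the
following example from \cite[\S2.3]{KL}. In the cycle graph with vertices
$0,1,2,3$, the frame $F=(0,1,3)$ has two subdivisions of degree $3$, namely
$(0,1,0,3)$ and $(0,1,2,3)$. Only the first has $\varphi(\bm{x})=F$. So
$T_3^F$ has rank $2$, while $B_3^F(X)$ has rank $1$. Theorem \ref{thm:main}
contains the corrected statement, for frames with $|F|<m_X$.
\end{remark}

\subsection{Arbitrary gradings}
\label{subsec:all}

The proof of (\ref{eq:main}) is complete. We now turn to the accompanying
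statements of \cite{KY} that need no bound on $\ell$. Let
$B_\bullet^{\mathrm{simp},\ell}(X)$ be the span of the proper chains with
$|\varphi(\bm{x})|=|\bm{x}|=\ell$, which are called \emph{geodesically simple}
there.

\begin{proposition}
\label{prop:all}
Let $X$ be any metric space and let $\ell>0$.
\begin{itemize}
\item[(1)] Each $B^F_\bullet(X)$ is a subcomplex, and it is zero unless $F$ is
a frame. Moreover,
$B_\bullet^{\mathrm{simp},\ell}(X)=\bigoplus_{|F|=\ell}B^F_\bullet(X)$.
\item[(2)] $H_1^{\Sigma,\ell}(X)\simeq
\bigoplus_{d(a,b)=\ell}H_1(B_\bullet^{(a,b)}(X))$.
\item[(3)] If $d(a,b)=\ell$, then $B_\bullet^{(a,b)}(X)$ is a direct summand
of the complex $B_\bullet^\ell(X)$, and is isomorphic to
$C_{\bullet-2}(I(a,b))$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $\bm{x}$ be geodesically simple of length $\ell$, and put
$F=\varphi(\bm{x})$. By Lemma \ref{lem:subdiv} (2), $F$ is proper and $\bm{x}$
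is a subdivision of $F$ whose corners are its singular points. In particular
the direct sum holds for the underlying groups. Deleting a smooth point gives
another subdivision $\bm{x}'$ of $F$, whose inserted points are smooth. An
interior corner $b$ is still singular, because, as in
\cite[Proposition 3.7]{KY},
\[
|\bm{x}'\smallsetminus b|\leq|\bm{x}\smallsetminus b|<\ell .
\]
Hence $\varphi(\bm{x}')=F$, and $B^F_\bullet(X)$ is a subcomplex. Deleting all
the inserted points in turn gives $\varphi(F)=F$.

(2) Proper chains of degree $1$ or $2$ are geodesically simple, and
$B_0^\ell(X)=0$. So (1) computes $H_1^{\Sigma,\ell}(X)$, and only frames of
degree $1$ contribute.

(3) By Lemma \ref{lem:subdiv}, the proper chains of length $\ell$ from $a$ to
$b$ are the subdivisions of $(a,b)$, and their only singular points are the
two corners. Thus $\Phi:T_\bullet^{(a,b)}\to B_\bullet^{(a,b)}(X)$ is
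bijective, and it is a chain map by the sign computation above. Its image is a
direct summand because $\partial$ preserves end points.
\end{proof}

Parts (1) and (2) give \cite[Theorem 3.12 (1), (2)]{KY}. Part (3) gives
\cite[Theorem 5.11]{KY}, on which the construction of torsion in that paper
rests.

\section{Two computations}
\label{sec:comp}

If $P$ is non-empty and totally ordered, then $C_\bullet(P)$ is acyclic,
because every cycle is supported on the faces of one non-empty simplex. By the
K\"unneth formula \cite[Theorem 3.6.3]{Wei}, a tensor product of complexes of
free abelian groups is acyclic if one factor is. So $T^F_\bullet$ is acyclic
whenever some $I(a_{i-1},a_i)$ is non-empty and totally ordered.

\subsection{Geodetic spaces}

The space $X$ is \emph{geodetic} if each interval poset is totally ordered or
empty. A frame $(a_0,\dots,a_m)$ is \emph{thin} if all the $I(a_{i-1},a_i)$
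are empty.

\begin{corollary}[{\cite[Theorem 5.2]{KY}}]
If $X$ is geodetic and $0<\ell<m_X$, then $H_n^{\Sigma,\ell}(X)$ is the free
abelian group on the thin frames of degree $n$ and length $\ell$.
\end{corollary}

\begin{proof}
If $F$ is thin of degree $m$, then $T^F_\bullet$ is a single copy of $\Z$ in
degree $m$. Otherwise $T^F_\bullet$ is acyclic. Now apply Theorem
\ref{thm:main}.
\end{proof}

A convex or open subset of $\R^N$ is geodetic and has neither $4$-cuts nor
thin frames. Its magnitude homology therefore vanishes for all $\ell>0$, as in
\cite{KY,Jub}.

\subsection{The circle}

Let $S^1$ be the circle of radius $r$ with the arc length metric, so that
$m_{S^1}=\pi r$. The three steps of a $4$-cut go round the circle in the same
direction, so its length is strictly greater than $\pi r$. Hence Theorem
\ref{thm:main} applies even for $\ell=\pi r$.

The interval between two distinct points that are not antipodal is non-empty
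and totally ordered. So the only frames of length $\pi r$ that contribute are
the antipodal pairs $(a,b)$. For these, $I(a,b)$ is a disjoint union of two
non-empty totally ordered sets, and its reduced homology is $\Z$ in degree
$0$. Thus $H_n^{\Sigma,\pi r}(S^1)$ is $\Z^{\oplus S^1}$ for $n=2$ and zero
otherwise. In \cite[\S5.4]{KY} this case is handled by a separate argument.

\end{document}
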